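\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator\lk{\mathrm{lk}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}

\title{Face numbers and the fundamental group:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murai and Novik proved Kalai's conjecture that a connected normal pseudomanifold $\Delta$ of dimension $d\geq 3$ satisfies $g_2(\Delta)\geq \binom{d+2}{2}m(\Delta)$, where $m(\Delta)$ is the least size of a generating set of $\pi_1(\Delta)$. We give a short proof that uses no rigidity theory and no commutative algebra, and that does not assume the lower bound theorem. Its main step bounds the expected number of components of a random induced subgraph of a vertex link by contracting one edge at a time. We also show that equality holds exactly for stacked manifolds. This includes the case $d=3$, which Murai and Novik left open.
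\end{abstract}

\section{Introduction}

The lower bound theorem \cite{Barnette, Kalai, Fogelsanger} says that a connected normal pseudomanifold has at least as many faces of each dimension as a stacked sphere with the same dimension and the same number of vertices. The essential case is that of edges. This note concerns the additional edges that a large fundamental group forces.

Let $\Delta$ be a connected $d$-dimensional simplicial complex with $f_0(\Delta)$ vertices and $f_1(\Delta)$ edges. Put
$$g_2(\Delta)=f_1(\Delta)-(d+1)f_0(\Delta)+\binom{d+2}{2},$$
so that the lower bound theorem for edges reads $g_2\geq 0$. Write $m(\Delta)$ for the least size of a generating set of $\pi_1(\Delta)$.

Kalai \cite{Kalai} conjectured that $g_2\geq\binom{d+2}{2}m$ for closed manifolds of dimension $d\geq3$. The weaker bound in which the first Betti number replaces $m$ is due to Novik and Swartz \cite{NS} for orientable manifolds, to Bagchi \cite{Bagchi} for all $3$-manifolds, and to Murai \cite{Murai} for normal pseudomanifolds. The conjecture itself was settled by Murai and Novik \cite[Theorem 1.1]{MN}. Our aim is a simpler proof of their theorem, in the following form.

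\begin{theorem}\label{main}
Every connected normal pseudomanifold $\Delta$ of dimension $d\geq 3$ satisfies
$$g_2(\Delta)\geq \binom{d+2}{2}m(\Delta),$$
with equality if and only if $\Delta$ is a stacked manifold.
\end{theorem}

In \cite{MN} the case of equality is determined for $d\geq 4$ and posed as a problem for $d=3$. We know of no earlier solution to that problem.

The proof in \cite{MN} compares $m(\Delta)$ with the $\mu$-numbers of Bagchi and Datta \cite{BD14, Bagchi}, which average a Morse-theoretic count of Brehm and K\"uhnel \cite{BK} over all orderings of the vertices. The hard part, a bound on the $\mu$-numbers in terms of $g_2$, is taken from \cite{Murai}. That bound rests on Fogelsanger's generic rigidity theorem \cite{Fogelsanger}, on its translation into the language of Stanley--Reisner rings, on upper bounds for graded Betti numbers, and on Hochster's formula.

We keep the averaging over orderings and replace all of these tools with a direct proof of the estimate below. Let $0<p<1$ and $q=1-p$. Keep each vertex of a complex $L$ independently with probability $p$, and let $c_p(L)$ be the expected number of connected components of the subcomplex induced on the kept vertices. Minimal cycles are defined in Section 2; they include the vertex links of normal pseudomanifolds.

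\begin{theorem}\label{links}
Let $d\geq 3$, and let $L$ be a $(d-1)$-dimensional minimal cycle with $n$ vertices. Then
$$c_p(L)\leq 1-q^d+(n-d)\,pq^d.$$
\end{theorem}

The constant in Theorem \ref{main} is then explained by $\int_0^1 2pq^d\,dp=\binom{d+2}{2}^{-1}$.

What is new about Theorem \ref{links} is its proof. For normal pseudomanifolds the statement follows from Murai's bounds on graded Betti numbers \cite[Lemma 5.6]{Murai}. Its integral over $p$ was bounded earlier for $2$-spheres by Burton, Datta, Singh, and Spreer \cite{BDSS}, who used bistellar flips. Codenotti, Santos, and Spreer \cite{CSS} gave elementary bounds for strongly connected complexes by adding one vertex at a time; see the end of Section 4. The idea of contracting an edge of a cycle and repairing the resulting pieces with cliques is Fogelsanger's \cite{Fogelsanger} (see also \cite[Section 3.3]{CJT}), and our Lemma \ref{contract} is an analog of Whiteley's vertex splitting lemma \cite{Whiteley}. We use none of these results.

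Section 2 fixes terminology. Theorem \ref{links} is proved in Section 3, and the inequality of Theorem \ref{main} is deduced from it in Section 4. Section 5 treats equality. Apart from textbook topology, the only outside result we need is Walkup's lemma on cutting along a missing facet, and it enters only in Section 5.

\section{Preliminaries}

\subsection{Simplicial complexes and cycles}

All complexes and graphs are finite, and graphs are simple. We write $G_W$ for the subgraph of $G$ induced on $W$. A \textbf{$k$-clique} is a set of $k$ pairwise adjacent vertices. The \textbf{link} $\lk(F,\Delta)$ of a face $F$ of $\Delta$ consists of the faces disjoint from $F$ whose union with $F$ is a face. A pure $d$-dimensional complex is a \textbf{normal pseudomanifold} if every $(d-1)$-face lies in exactly two facets and all non-empty faces of dimension at most $d-2$ have connected links.

A \textbf{chain} is a family of sets of the same size, viewed as a simplicial chain with coefficients in $\ZZ/2$. A chain $Z$ is a \textbf{cycle} if $\partial Z=0$. We write $Z_W$ for the family of members of $Z$ contained in $W$. Recall that for a cycle $B$ and any vertex $u$, the \textbf{cone}
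$$u*B=\{Q\cup\{u\}: Q\in B,\ u\notin Q\}$$
has boundary $B$.

A pure complex is a \textbf{minimal cycle} if its facets form a non-empty cycle and no non-empty proper subfamily of them does. Every vertex link $L$ of a normal pseudomanifold of dimension $d\geq3$ is a minimal cycle. Indeed, the facets of $L$ form a cycle. If this cycle split into two non-empty cycles, choose one facet from each so that their intersection $F$ is as large as possible. Two facets sharing $d-1$ vertices lie in the same part, so $|F|\leq d-2$. By maximality $\lk(F,L)$ is disconnected, which contradicts normality.

\subsection{Stacked manifolds}

This subsection is needed only in Section 5. Take two facets of a pure $d$-dimensional complex and a bijection between them under which matched vertices are at distance at least $3$. Delete the two facets and identify matched vertices. This operation is a \textbf{connected sum} if the facets lie in different components, and a \textbf{handle addition} otherwise. Let $d\geq 3$ and let $\Delta_1,\Delta_2$ be connected. Counting vertices and edges and applying van Kampen's theorem gives, for a connected sum $\Delta_1\#\Delta_2$ and a handle addition $\Delta_1^h$,
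\begin{align}
g_2(\Delta_1\#\Delta_2)&=g_2(\Delta_1)+g_2(\Delta_2), & \pi_1(\Delta_1\#\Delta_2)&\cong\pi_1(\Delta_1)*\pi_1(\Delta_2),\label{sum}\\
g_2(\Delta_1^h)&=g_2(\Delta_1)+\tbinom{d+2}{2}, & \pi_1(\Delta_1^h)&\cong\pi_1(\Delta_1)*\ZZ.\label{handle}
\end{align}

A \textbf{stacked manifold} is built from disjoint boundaries of simplices by these two operations. A connected one built by connected sums alone is a \textbf{stacked sphere}. A \textbf{missing facet} of a $d$-dimensional complex is a non-face with $d+1$ vertices all of whose proper subsets are faces. A stacked sphere is a PL sphere, and it has a missing facet unless it is the boundary of a simplex. In a stacked sphere of dimension $d-1\geq2$, every clique with fewer than $d$ vertices is a face, because a clique of a connected sum lies in one of the summands.

The following lemma goes back to Walkup \cite{Walkup}; this form is \cite[Lemma 3.3]{BD08}. One cuts along $\partial F$ and closes each of the two copies of $\partial F$ with a new facet.

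\begin{lemma}\label{cut}
Let $F$ be a missing facet of a connected normal pseudomanifold $\Delta$ of dimension $d\geq3$. If the sphere $\partial F$ is two-sided in $\Delta$, then $\Delta=\Delta_1\#\Delta_2$ or $\Delta=\Delta_1^h$, where the $\Delta_i$ are connected normal pseudomanifolds.
\end{lemma}

\section{Random induced subgraphs of minimal cycles}

Fix $d\geq 3$ and $0<p<1$, and put $q=1-p$. Let $G$ be a graph on $V$, and let $S\subseteq V$ contain each vertex independently with probability $p$. For $U\subseteq V$, define
$$\phi(G,U)=\text{the expected number of components of $G_S$ that are disjoint from $U$}.$$
We prove Theorem \ref{links} by means of three lemmas about $\phi$.

\begin{lemma}\label{subadd}
If $U\subseteq W\subseteq V$, then $\phi(G,U)\leq\phi(G_W,U)+\phi(G,W)$.
\end{lemma}

\begin{proof}
A component of $G_S$ disjoint from $U$ either is disjoint from $W$ or contains a component of $G_{S\cap W}$ disjoint from $U$.
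\end{proof}

To \textbf{contract} a vertex $x$ into a neighbor $u$ is to delete $x$ and join $u$ to all other neighbors of $x$.

\begin{lemma}\label{contract}
Let $u\in U$ and $x\notin U$ be adjacent vertices with at least $d-1$ common neighbors, and let $G'$ be obtained by contracting $x$ into $u$. Then $\phi(G,U)\leq\phi(G',U)+pq^d$.
\end{lemma}

\begin{proof}
Call a component \emph{free} if it is disjoint from $U$. Condition on $T=S\setminus\{u,x\}$, and let $\delta(T)$ be the expected number of free components in $G_S$ minus that in $G'_{S\setminus\{x\}}$. Apart from the component of $x$ in $G_S$, every free component of either graph is a free component of $G_T=G'_T$.

The component of $x$ can be free only if $x\in S$ and $u\notin S$, so it contributes at most $pq$ to $\delta(T)$. A free component of $G_T$ adjacent in $G$ to both $u$ and $x$ remains a component with probability $q^2$ in $G$ and $q$ in $G'$, so it contributes $-pq$. Any other free component of $G_T$ contributes $0$. Thus $\delta(T)\leq pq$.

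Now suppose that $T$ contains a common neighbor $y$ of $u$ and $x$. If the component of $y$ in $G_T$ is free, it contributes $-pq$. If it is not, then the component of $x$ is never free. Either way $\delta(T)\leq 0$. Since $T$ misses all common neighbors with probability at most $q^{d-1}$, the lemma follows.
\end{proof}

Say that a set $W\supseteq U$ is \textbf{cheap over} $U$ in $G$ if
$$\phi(G_W,U)\leq |W\setminus U|\,pq^d.$$
The set $U$ is cheap over itself, and by Lemma \ref{subadd} the relation is transitive. Hence if $W$ is maximal among the sets cheap over $U$, then no larger set is cheap over $W$.

\begin{lemma}\label{grow}
Let $Z$ be a cycle consisting of $d$-cliques of $G$, and let $U\subseteq V$. If $Z_U$ is not a cycle, then some set properly containing $U$ is cheap over $U$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. A member of $\partial Z_U$ lies in some $F\in Z\setminus Z_U$. Pick $u\in F\cap U$ and $x\in F\setminus U$. The other $d-2\geq 1$ vertices of $F$ are common neighbors of $u$ and $x$. If $r$ is one of them, then $F\setminus\{r\}$ lies in a second member of $Z$, which supplies one more common neighbor. So Lemma \ref{contract} applies to the graph $G'$ obtained by contracting $x$ into $u$.

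Let a prime also denote the chain map induced by $x\mapsto u$. It replaces $x$ with $u$ and sends sets containing both to $0$. Then $Z'$ is a cycle of $d$-cliques of $G'$. Choose a maximal set $W_0$ that is cheap over $U$ in $G'$, and put $W=W_0\cup\{x\}$. If $W=V$, then $V$ is cheap over $U$ in $G$ by Lemma \ref{contract}, and we are done.

Suppose that $W\neq V$. By the maximality of $W_0$ and the induction hypothesis for $G'$, the chain $(Z')_{W_0}=(Z_W)'$ is a cycle. Thus $B=\partial Z_W$ satisfies $B'=0$. This means that every $Q\in B$ with $u\notin Q$ contains $x$ and cancels against the set $(Q\setminus\{x\})\cup\{u\}$, which therefore also belongs to $B$. Both sets are cliques and $ux$ is an edge, so $Q\cup\{u\}$ is a clique containing $x$. Consequently
$$Y=Z_W+u*B$$
is a cycle of $d$-cliques of $G_W$ with $Y_U=Z_U$. The induction hypothesis for $G_W$ and $Y$ gives the required set.
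\end{proof}

\smallskip\noindent{\it Proof of Theorem \ref{links}: \ }
Let $G$ be the graph of $L$, let $Z$ be the family of its facets, and fix $F\in Z$. Choose a maximal set $W$ that is cheap over $F$. By Lemma \ref{grow}, $Z_W$ is a cycle. It contains $F$, so it equals $Z$ by minimality. Hence $W=V$, that is, $\phi(G,F)\leq(n-d)pq^d$. Since $F$ is a $d$-clique, exactly one component of $G_S$ meets $F$ when $S\cap F\neq\emptyset$. Therefore
\begin{equation}\label{c-phi}
c_p(L)=1-q^d+\phi(G,F),
\end{equation}
and the theorem follows.
\hfill$\square$

\section{Vertex orderings and the fundamental group}

Let $\Delta$ be a connected simplicial complex whose vertices are linearly ordered. The \textbf{lower link} of a vertex $v$ is the subcomplex of $\lk(v,\Delta)$ induced on the vertices preceding $v$. Let $c_v$ be its number of components, with $c_v=0$ if it has no vertices. The next lemma is the connected case of \cite[Theorem 3.3]{MN}. We prove it directly by exhibiting generators.

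\begin{lemma}\label{generators}
For every ordering, $m(\Delta)\leq 1+\sum_v(c_v-1)$.
\end{lemma}

\begin{proof}
For each vertex $v$, select one edge from $v$ to each component of its lower link. Let $H$ be the graph formed by all vertices of $\Delta$ and the $\sum_v c_v$ selected edges.

We claim that every edge $vw$ of $\Delta$, where $w$ precedes $v$, is homotopic relative to its ends to a path in $H$. Some selected edge $vw_0$ is such that a path $\gamma$ in the lower link of $v$ leads from $w_0$ to $w$. The cone over $\gamma$ with apex $v$ lies in $\Delta$, so $vw$ is homotopic to $vw_0$ followed by $\gamma$. All vertices of $\gamma$ precede $v$, and the claim follows by induction on $v$.

Hence $H$ is connected, and $\pi_1(H)$, which is free of rank $\sum_v c_v-f_0(\Delta)+1$, maps onto $\pi_1(\Delta)$.
\end{proof}

\smallskip\noindent{\it Proof of the inequality in Theorem \ref{main}: \ }
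Give the vertices of $\Delta$ independent uniform labels from $[0,1]$, and order them by their labels. Given that $v$ has label $p$, each vertex of its link precedes $v$ independently with probability $p$. The link is a $(d-1)$-dimensional minimal cycle with $\deg v$ vertices, so Theorem \ref{links} yields
\begin{equation}\label{integral}
\EE[c_v]-1=\int_0^1 \big(c_p(\lk(v,\Delta))-1\big)\,dp
\leq-\frac{1}{d+1}+\frac{\deg v-d}{(d+1)(d+2)}
=\frac{\deg v-2(d+1)}{(d+1)(d+2)}.
\end{equation}
Taking expectations in Lemma \ref{generators}, we obtain
\begin{equation}\label{final}
m(\Delta)\leq 1+\sum_v\big(\EE[c_v]-1\big)\leq 1+\frac{2f_1(\Delta)-2(d+1)f_0(\Delta)}{(d+1)(d+2)}=\frac{g_2(\Delta)}{\binom{d+2}{2}},
\end{equation}
as required.
\hfill$\square$\medskip

Two remarks are in order. First, this proof applies to every connected complex whose vertex links are minimal cycles of dimension $d-1\geq 2$.

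Second, Lemmas \ref{contract} and \ref{grow} serve only to raise the exponent of $q$ from $d-1$ to $d$. Suppose merely that in each vertex link any two facets are joined by a sequence of facets in which consecutive ones share $d-1$ vertices. Starting from a $(d-1)$-clique, we can then add the vertices of a link one at a time so that each has at least $d-1$ earlier neighbors (compare \cite[Section 3]{CSS}). Lemma \ref{subadd} alone now gives the bound of Theorem \ref{links} with $d-1$ in place of $d$, and the computation above becomes
$$\binom{d+1}{2}m(\Delta)\leq f_1(\Delta)-d\,f_0(\Delta)+\binom{d+1}{2}=h_2(\Delta).$$
This recovers \cite[Theorem 1.3]{MN} for simplicial complexes.

\section{The case of equality}

We first treat equality for a single link.

\begin{lemma}\label{stacked}
If equality holds in Theorem \ref{links} for all $0<p<1$, then $L$ is a stacked sphere.
\end{lemma}

\begin{proof}
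We keep the notation $G,V,Z,F$ from the proof of that theorem and use induction on $n$. If $n=d+1$, then $L$ is the boundary of a simplex, so let $n\geq d+2$. Write $N(C)$ for the set of vertices outside $C$ that have a neighbor in $C$. By \eqref{c-phi},
$$(n-d)\,pq^d=\phi(G,F)=\sum_C p^{|C|}q^{|N(C)|},$$
where $C$ runs over the non-empty connected subsets of $V\setminus F$. Dividing by $q^d$ and letting $q\to0$, we find that $n-d\geq2$ of these sets have $|N(C)|=d$. Choose one with $C\neq V\setminus F$, and put $T=N(C)$. Then $C\cup T\neq V$, since otherwise $T=F$ and $C=V\setminus F$.

Let $Z_1$ consist of the facets that meet $C$, and let $Z_2=Z\setminus Z_1$. Both are non-empty, so $\partial Z_1=\partial Z_2$ is a non-zero cycle. Its members lie in $C\cup T$ and avoid $C$, so it equals $\partial T$. In particular, $T$ is a clique. Also $T\notin Z$, since otherwise $Z_1\cup\{T\}$ would be a proper subcycle of $Z$.

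Let $L_i$ be the complex with facets $Z_i\cup\{T\}$, so that $L=L_1\#L_2$. Each $L_i$ is a minimal cycle: if it split into two non-empty cycles, the one without $T$ would be a proper subcycle of $Z$. The graph $G_i$ of $L_i$ has $n_i<n$ vertices, where $G_1=G_{C\cup T}$ and $G_2=G_{V\setminus C}$. Since \eqref{c-phi} holds for any $d$-clique and $T$ separates $C$ from the remaining vertices,
$$\phi(G_1,T)+\phi(G_2,T)=\phi(G,T)=(n-d)\,pq^d=(n_1-d)\,pq^d+(n_2-d)\,pq^d.$$
Thus both $L_1$ and $L_2$ attain equality in Theorem \ref{links} for all $p$. By induction they are stacked spheres, and hence so is $L$.
\end{proof}

The rest of the argument follows the way Walkup \cite{Walkup} and Kalai \cite{Kalai} take apart manifolds with stacked links. In dimension three stacked links are not enough, and we also use equality in Lemma \ref{generators}. Bagchi \cite{Bagchi} uses equality in the Morse inequalities in a similar way for the first Betti number.

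\smallskip\noindent{\it Proof of the equality statement in Theorem \ref{main}: \ }
By \eqref{sum} and \eqref{handle}, the fundamental group of a connected stacked manifold is free of rank $g_2/\binom{d+2}{2}$. So stacked manifolds attain equality.

Conversely, assume that $g_2(\Delta)=\binom{d+2}{2}m(\Delta)$. We use induction on the pair $(g_2,f_0)$ in lexicographic order. Both inequalities in \eqref{final} are equalities. The first shows that Lemma \ref{generators} is an equality for every ordering. The second shows, by \eqref{integral} and continuity in $p$, that Lemma \ref{stacked} applies to every vertex link. So all vertex links are stacked spheres, and $\Delta$ is a combinatorial manifold.

If every vertex link is the boundary of a simplex, then so is $\Delta$, by connectivity. Otherwise some $\lk(v,\Delta)$ has a missing facet $T$, with $|T|=d$. We claim that $T\in\Delta$.
\begin{itemize}
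\item Let $d\geq4$, and pick $w\in T$. All $3$-subsets of $T$ are faces of $\Delta$, so $T\setminus\{w\}$ is a $(d-1)$-clique of the stacked sphere $\lk(w,\Delta)$. It is therefore a face of this link, and $T\in\Delta$.
\item Let $d=3$, and suppose that $T=\{a,b,c\}\notin\Delta$. Take an ordering that begins with $a,b,c$. The graph $H$ in the proof of Lemma \ref{generators} then contains $ab$, $ac$, and $bc$. These edges form a loop that is coned off by $v$ in $\Delta$. Hence $bc$ can be deleted from $H$ and $\pi_1(H)$ still maps onto $\pi_1(\Delta)$. This contradicts equality in Lemma \ref{generators}.
\end{itemize}

It follows that $F=T\cup\{v\}$ is a missing facet of $\Delta$. For each $w\in F$, the boundary of $F\setminus\{w\}$ cuts the stacked sphere $\lk(w,\Delta)$ into two balls, so $\partial F$ is a locally flat hypersurface. It is simply connected, and hence two-sided. By Lemma \ref{cut}, either $\Delta=\Delta_1\#\Delta_2$ or $\Delta=\Delta_1^h$.

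By \eqref{sum} and \eqref{handle}, we have $m(\Delta)\leq m(\Delta_1)+m(\Delta_2)$ in the first case and $m(\Delta)\leq m(\Delta_1)+1$ in the second. The formulas for $g_2$, together with the inequality already proved, now force $g_2(\Delta_i)=\binom{d+2}{2}m(\Delta_i)$ for each $\Delta_i$. Each $\Delta_i$ has $0\leq g_2(\Delta_i)\leq g_2(\Delta)$, and it has fewer vertices than $\Delta$ in the first case and smaller $g_2$ in the second. By induction each $\Delta_i$ is a stacked manifold, and hence so is $\Delta$.
\hfill$\square$

\end{document}
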